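\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\rt}{\varrho}
\newcommand{\parent}[1]{#1^{-1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
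\newtheorem{remark}[theorem]{Remark}

\title[An exact criterion for the FCLT on regular trees]{A necessary and sufficient condition for the functional central limit theorem for random walks in random environment on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which transient Random Walks in an i.i.d.\ Random Environment (RWRE) on a $b$-regular tree satisfy a functional central limit theorem (FCLT). The annealed FCLT, the quenched FCLT and the ordinary central limit theorem are each equivalent to $\E[H^2]<\infty$, where $H$ is the depth of a trap defined by minimal cuts. The speed is positive if and only if $\E[H]<\infty$. No moment, regularity or uniform ellipticity assumption is made. We then derive conditions on the weights at a single vertex. For instance, if $S$ is the sum of these weights, it suffices that $\E[S^{-\alpha}]+\E[S^{2-\alpha}]<\infty$ for some $\alpha\in[0,2]$, and the exponent $2$ is optimal. Collevecchio, Takei and Uematsu had obtained the annealed FCLT when $\E[S^{-p}]<\infty$ for some $p>2$.
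\end{abstract}

\maketitle

\section{Introduction}

A transient Random Walk in Random Environment (RWRE) can be slowed down by traps, to the point of losing its Gaussian fluctuations or its speed. On the integers this has been understood since the work of Solomon \cite{Sol} and of Kesten, Kozlov and Spitzer \cite{KKS}. On trees, Lyons and Pemantle \cite{LP} gave a criterion for transience and A\"id\'ekon \cite{Aid} studied the speed. Functional central limit theorems (FCLT) for biased walks on Galton--Watson trees are due to Peres and Zeitouni \cite{PZ} and Bowditch \cite{Bow}.

A regular tree has neither leaves nor pipes, so deep traps come from the lack of uniform ellipticity. In this setting, sufficient conditions were found by A\"id\'ekon \cite{Aid} for positive speed and by Collevecchio, Takei and Uematsu \cite{CTU} for the annealed FCLT. For the special family of Dirichlet environments, Qian and Xiao \cite{QX} characterized positive speed. Here we give necessary and sufficient conditions for both properties, valid for every law of the environment, and we obtain the quenched FCLT under the same condition as the annealed one.

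Fix $b\ge2$ and let $V$ be the vertex set of the tree with root $\rt$ in which each vertex $x$ has $b$ children $x1,\dots,xb$. The parent of $x$ is $\parent x$ and its level is $|x|$. We attach to the root an extra vertex $\parent\rt\notin V$, at level $-1$. We write $z\le x$ if $z$ belongs to the path $[\rt,x]$, and $z<x$ if in addition $z\ne x$.

Each $x\in V$ carries a random vector $\bA_x=(A_{x1},\dots,A_{xb})\in(0,\infty)^b$, with sum $S_x$. We abbreviate $A_i=A_{\rt i}$ and $S=S_\rt$. The walk $\bX=(X_n)_{n\ge0}$ has transition probabilities
\[
\omega(x,xi)=\frac{A_{xi}}{1+S_x},\qquad \omega(x,\parent x)=\frac1{1+S_x},\qquad \omega(\parent\rt,\rt)=1 .
\]
Its quenched law from $x$ is $\bP^x_\omega$, and $\bP_\omega=\bP_\omega^\rt$. The law of the environment is $\P$, and $\bP=\E[\bP_\omega(\cdot)]$ is the annealed law.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Assumption A.} The vectors $(\bA_x)_{x\in V}$ are i.i.d., and $\bX$ is almost surely transient.}}
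\medskip

This assumption is in force throughout. The coordinates of $\bA_x$ may have any joint law. When they are identically distributed, transience holds as soon as
\begin{equation}\label{eq:LP}
\inf_{t\in[0,1]}\E[A_1^t]>1/b,
\end{equation}
see \cite{LP}. Under \eqref{eq:LP}, Theorem 1.5 of \cite{Aid} gives positive speed if $\E[S^{-1}]<\infty$, and Theorem 1 of \cite{CTU} gives the annealed FCLT if $\E[S^{-p}]<\infty$ for some $p>2$.

The walk is reversible, the edge between $\parent x$ and $x$ having conductance
\[
c(x):=\prod_{\rt<w\le x}A_w,\qquad c(\rt)=1 .
\]
For $F\subset V$ put $c(F)=\sum_{x\in F}c(x)$. We call $F$ \emph{rooted} if it is connected and contains $\rt$. In that case $\partial F$ is the set of $y\in V\setminus F$ with $\parent y\in F$.

\begin{definition}\label{def:H}
The \emph{minimal cut} is $s:=\inf\{c(\partial F): F\text{ finite and rooted}\}$. Let $M:=\max(1,s)$. The \emph{trap} at the root and its \emph{depth} are
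\[
K:=\{x\in V:\ c(w)>M\text{ for all }\rt<w\le x\},\qquad H:=\frac{c(K)}{M}.
\]
\end{definition}

Thus $K$ is the cluster of the root formed by the edges that conduct better than both the entrance edge and the minimal cut to infinity. For $v,\sigma>0$, let
\[
B^n_t:=\frac{|X_{nt}|-vnt}{\sigma\sqrt n},\qquad t\in[0,1],
\]
where $|X_\cdot|$ is interpolated linearly. We regard $B^n$ as an element of $C[0,1]$ with the uniform norm, and write $W$ for a standard Brownian motion.

\begin{theorem}[Exact criterion for the FCLT]\label{thm:main}
Under Assumption A, the following are equivalent.
\begin{enumerate}
\item[(i)] $\E[H^2]<\infty$.
\item[(ii)] There are $v,\sigma>0$ such that $B^n\Rightarrow W$ under $\bP_\omega$, for $\P$-almost every $\omega$.
\item[(iii)] There are $v,\sigma>0$ such that $B^n\Rightarrow W$ under $\bP$.
\item[(iv)] There are real numbers $a_n$ such that $(|X_n|-a_n)/\sqrt n$ converges under $\bP$ to a nondegenerate normal law.
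\end{enumerate}
Moreover, the speed $\lim_n|X_n|/n$ is positive if and only if $\E[H]<\infty$.
\end{theorem}

The criterion can often be checked at a single vertex. For $p\ge1$ and $\alpha\in[0,p]$, set
\[
\Phi^{\alpha,p}:=\sup_{u\ge1}\Big(\frac Su\Big)^p\prod_{i=1}^b\min\Big(1,\frac u{A_i}\Big)^{\alpha}.
\]

\begin{theorem}\label{thm:site}
Let $p\ge1$ and $\alpha\in[0,p]$.
\begin{enumerate}
\item[(a)] If $\E[S^{-\alpha}]<\infty$ and $\E[\Phi^{\alpha,p}]<\infty$, then $\E[H^p]<\infty$.
\item[(b)] If $\liminf_{\eps\downarrow0}\eps^{-\alpha}\P(S\le\eps)>0$ and $\E[\Phi^{\alpha,p}]=\infty$, then $\E[H^p]=\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] The annealed and quenched FCLT hold if
\begin{equation}\label{eq:twosided}
\E[S^{-\alpha}]+\E[S^{2-\alpha}]<\infty\qquad\text{for some }\alpha\in[0,2].
\end{equation}
\item[(b)] Let $A_1,\dots,A_b$ be i.i.d., with $\P(A_1>t)\asymp t^{-a}$ and $\P(A_1<1/t)\asymp t^{-a'}$ as $t\to\infty$, where $a,a'>0$. Then the FCLT holds if and only if $a+ba'>2$.
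\end{enumerate}
\end{corollary}

\begin{remark}
The case $\alpha=2$ of \eqref{eq:twosided} contains Theorem 1 of \cite{CTU} and its endpoint. The case $\alpha=0$ puts no restriction on small weights. By part (b), the condition $\E[S^{-\alpha}]+\E[S^{\alpha'}]<\infty$ is not sufficient for any $\alpha,\alpha'\ge0$ with $\alpha+\alpha'<2$. Indeed, take $ba'>\alpha$, $a>\alpha'$, $a+ba'=2$ and $\P(A_1\ge1)>1/b$.
\end{remark}

For elliptic walks on $\mathbb Z^d$, Fribergh and Kious \cite{FK} study trapping through exit times from a fixed finite set. On trees, the integrability of such exit times cannot replace that of $H$.

\begin{proposition}\label{prop:nonlocal}
For every $b\ge2$ there is an environment satisfying Assumption A and \eqref{eq:LP} for which the exit time from each finite subset of $V$, from each starting point, has finite annealed moments of all orders, while the speed is zero and the FCLT fails.
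\end{proposition}

Finally, consider Linearly Edge-Reinforced Random Walk (LERRW). This process chooses an adjacent edge with probability proportional to one plus the number of its previous crossings. Its FCLT was proved in \cite{CTU} for $b\ge4$. Theorem~\ref{thm:site} covers the remaining degrees.

\begin{corollary}\label{cor:LERRW}
LERRW satisfies the FCLT for every $b\ge2$.
\end{corollary}

Below, $C$ and $\delta$ are positive finite constants that may change from line to line. They depend only on the law of $\bA_\rt$ and on the exponents under consideration.

\section{Regenerative times and plan of the proof of Theorem~\ref{thm:main}}\label{sec:plan}

Let $T_x$ and $T_n$ be the hitting times of the vertex $x$ and of level $n$. Put $D=T_{\parent\rt}$ and $\hP=\bP(\,\cdot\mid D=\infty)$. A level $l\ge1$ is a \emph{cut level} if the walk does not visit level $l-1$ after time $T_l$. Let $\ell_1<\ell_2<\cdots$ be the cut levels and $\tau_k=T_{\ell_k}$ the regenerative times.

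We use the classical renewal structure; see \cite{LPP}, \cite[Section 3.1]{Aid} and \cite[Section 2]{CTU}. For a transient walk all the $\tau_k$ are finite. Under $\bP$, the pairs $(\ell_{k+1}-\ell_k,\tau_{k+1}-\tau_k)$, $k\ge1$, are i.i.d.\ with the law of $(\ell_1,\tau_1)$ under $\hP$. The same holds under $\hP$. The variable $\ell_1$ has an exponential tail. This is a result of \cite{CTU}, and Lemma~\ref{lem:ell} gives a short proof in our setting. The law of large numbers then yields
\begin{equation}\label{eq:speed}
\lim_{n\to\infty}\frac{|X_n|}n=v:=\frac{\hE[\ell_1]}{\hE[\tau_1]}\qquad\text{a.s.}
\end{equation}
Most of our work goes into the next result.

\begin{theorem}\label{thm:moments}
For every real $p\ge1$, we have $\hE[\tau_1^p]<\infty$ if and only if $\E[H^p]<\infty$.
\end{theorem}

The proof passes through a variable $Y$, an analogue of $H$ in which the effective conductance replaces the minimal cut. We compare $H$ with $Y$ in Section~\ref{sec:cuts}, and $Y$ with $\tau_1$ in Section~\ref{sec:times}. No loss in the exponent is allowed. For this reason we assign each trap to its vertex closest to $\rt$, and estimate the cost of reaching that vertex using only the environment outside its subtree.

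\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement on the speed follows from \eqref{eq:speed} and Theorem~\ref{thm:moments} with $p=1$.

Assume (i), so that $\hE[\tau_1^2]<\infty$, and set
\[
\sigma^2:=\hE[(\ell_1-v\tau_1)^2]\big/\hE[\tau_1].
\]
Both $\{\ell_1=\tau_1=1\}$ and $\{\ell_1<\tau_1\}$ have positive $\hP$-probability, so $\sigma>0$. Apply Donsker's theorem to $(\ell_k-v\tau_k)_k$ and change time using $\tau_k/k\to\hE[\tau_1]$. Since $n^{-1/2}\max_{k\le n}(\tau_{k+1}-\tau_k)\to0$ a.s., we obtain
\begin{equation}\label{eq:annealed}
B^n\Rightarrow W\qquad\text{under $\bP$ and under $\hP$.}
\end{equation}
In Section~\ref{sec:quenched} we deduce (ii) from \eqref{eq:annealed}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

Assume (iv). As $|X_n|\ge-1$ and the limit law is unbounded below, $a_n/\sqrt n\to\infty$. Let $\nu_n=\max\{k:\tau_{k+1}-\tau_1\le n\}$, so that $\nu_n\le n$. Then $\ell_{\nu_n+1}\le|X_{\tau_1+n}|<\ell_{\nu_n+2}$, and $|X_{\tau_1+n}|$ differs from $|X_n|$ by at most $\tau_1$. By Kolmogorov's inequality, $n^{-1/2}\max_{k\le n+2}|\ell_k-k\hE[\ell_1]|$ is tight. Hence $(\nu_n-a_n/\hE[\ell_1])/\sqrt n$ is tight. Lemma~\ref{lem:renewal} in the Appendix gives $\hE[\tau_1^2]<\infty$, and (i) follows from Theorem~\ref{thm:moments}.
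\end{proof}

\section{Currents and side branches}

Write $\omega_z=(\bA_x)_{x\ge z}$. If $Z$ is a variable or a set defined from the environment, then $Z_z$ is the same object defined from $\omega_z$, with $z$ as the root and with conductances $c(x)/c(z)$. Notice that $A_z$ is not part of $\omega_z$. Let
\[
\beta:=\bP_\omega(D=\infty),\qquad \Cc:=\sum_{i=1}^bA_i\beta_{\rt i},\qquad m:=\min(1,s).
\]
The Markov property gives $\beta=\Cc/(1+\Cc)$, and $\beta>0$ a.s.\ by transience. Define the voltage and the current by
\[
h(x):=\bP^x_\omega(T_\rt<\infty)=\prod_{\rt<w\le x}(1-\beta_w),\qquad I(x):=c(x)\beta_xh(\parent x)\quad(x\neq\rt).
\]
For $x\ne\rt$ we have $I(x)=c(x)(h(\parent x)-h(x))=\sum_iI(xi)$. Consequently, for $F$ finite and rooted and $x\neq\rt$,
\begin{equation}\label{eq:flow}
\sum_{y\in\partial F}c(y)\beta_yh(\parent y)=\Cc,\qquad I(x)\le\Cc,\qquad 1-h(x)\le\sum_{\rt<w\le x}\frac{\Cc}{c(w)} .
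\end{equation}
In particular $\Cc\le s$ and $\beta\le m$. Minimizing separately in each subtree hanging from $F$, we also get
\begin{equation}\label{eq:sF}
s(F):=\inf\{c(\partial F'):F'\supset F\text{ finite and rooted}\}=\sum_{y\in\partial F}c(y)m_y .
\end{equation}

For $x\ne\rt$, the possibility of escaping through a sibling of $x$ is measured by
\[
\kappa(x):=\sum_{y\ne x:\ \parent y=\parent x}A_y\beta_y>0,\qquad q(x):=\frac{1+A_x}{1+A_x+\kappa(x)}<1 .
\]
We have
\begin{equation}\label{eq:q}
1-\beta_{\parent x}\le\frac1{1+\kappa(x)}\le q(x),\qquad \frac{A_x\beta_x}{\Cc_{\parent x}}\le\frac{A_x}{A_x+\kappa(x)}\le q(x).
\end{equation}
If $\rt=z_0,\dots,z_n=z$ is the path to $z$, set
\[
\Psi(z):=\prod_{j=\floor{n/2}+2}^nq(z_j),\qquad \Psi_n:=\max_{|z|=n}\Psi(z),\qquad \Nc:=\{z\in V:\Psi(z)\ge1/3\}.
\]
Empty products equal one. The variable $q(z_j)$ depends only on $\bA_{z_{j-1}}$ and on the subtrees of the siblings of $z_j$. Hence $q(z_1),\dots,q(z_n)$ and $\omega_z$ are independent. By \eqref{eq:q},
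\begin{equation}\label{eq:back}
h(z)\le\bP^z_\omega(T_{\floor{n/2}}<\infty)\le\Psi(z).
\end{equation}

\begin{lemma}\label{lem:sum}
We have $\E[\Psi_n]\le Ce^{-\delta n}$. Moreover, for $p\ge1$ and every nonnegative function $Z$ of the environment,
\begin{equation}\label{eq:sum}
\Big\|\sum_{z\in\Nc}4^{|z|}Z_z\Big\|_p\le C\|Z\|_p .
\end{equation}
In particular $\Nc$ is a.s.\ finite.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,(4b)^{-p})$. By dominated convergence there is $\lambda\ge1$ with $\E[q(\rt i)^\lambda]\le\eta^2$ for all $i$. The product $\Psi(z)$ has at least $(|z|-2)/2$ factors, so $\E[\Psi(z)^\lambda]\le\eta^{|z|-2}$. Thus $\E[\Psi_n]\le(b^n\eta^{n-2})^{1/\lambda}$. The event $\{z\in\Nc\}$ is independent of $Z_z$. By the inequalities of Minkowski and Markov, the left side of \eqref{eq:sum} is therefore at most
\[
\|Z\|_p\sum_{n\ge0}(4b)^n(3^\lambda\eta^{n-2})^{1/p},
\]
and this series converges.
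\end{proof}

\begin{lemma}\label{lem:ell}
We have $\bP(\ell_1>n)\le Ce^{-\delta n}$.
\end{lemma}

\begin{proof}
On $\{D<\infty\}$ let $\zeta=\max_{k\le D}|X_k|$. By \eqref{eq:back}, $\bP(D<\infty,\zeta\ge n)\le\E[\Psi_n]$. We test levels successively, starting from $l=1$. At time $T_l$ the walk enters an unexplored subtree, and it stays there forever with conditional probability $\E[\beta]$. Otherwise it reaches a maximal level $l+\zeta'$ before leaving, where $\zeta'$ has the law of $\zeta$ given $D<\infty$. In that case we next test level $l+\zeta'+1$. So $\ell_1-1$ is a sum of a geometric number of i.i.d.\ variables with exponential tails.
\end{proof}

Now define
\[
U:=\{x\in V:h(x)\ge1/2\},\qquad R:=\max_{x\in U}|x|,\qquad Y:=\frac{c(U)}{1+\Cc}.
\]
By \eqref{eq:back} we have $U\subset\Nc$. Taking $Z=1$ in \eqref{eq:sum} gives
\begin{equation}\label{eq:R}
\P(R\ge t)\le Ce^{-t}.
\end{equation}

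Let $\pi(x)=c(x)(1+S_x)$ be the reversible measure. For $x,y\ge z$, let $\pi(y)g^z(x,y)$ be the expected number of visits to $y$ before $T_{\parent z}$ under $\bP_\omega^x$. The function $g^z$ is finite and symmetric, and
\begin{equation}\label{eq:gz}
g^z(x,y)\le g^z(y,y),\qquad g^z(z,z)=\frac1{c(z)(1+\Cc_z)} .
\end{equation}
The quantity $g(x):=g^\rt(x,x)$ is the effective resistance between $x$ and $\{\parent\rt,\infty\}$. For $z\le x$ put
\[
a(z,x):=\frac{c(x)\1_{\{x\in U_z\}}}{c(z)(1+\Cc_z)},\qquad\text{so that}\qquad\sum_{x\ge z}a(z,x)=Y_z .
\]

\begin{lemma}\label{lem:green}
For every $x\in V$, we have $c(x)g(x)\le2\sum_{z\le x}a(z,x)$.
\end{lemma}

\begin{proof}
The vertices $z\le x$ with $x\in U_z$, that is, with $\bP^x_\omega(T_z<\infty)\ge1/2$, form a segment $[w,x]$. If $z<x$ and $z'$ is the child of $z$ in the direction of $x$, then
\[
g^z(x,x)=g^{z'}(x,x)+\bP^x_\omega(T_z<\infty)\,g^z(z,x)\le g^{z'}(x,x)+g^z(z,z).
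\]
Hence $g^w(x,x)\le\sum_{w\le z\le x}g^z(z,z)$. If $w\ne\rt$, then also
\[
g(x)=g^w(x,x)+\bP^x_\omega(T_{\parent w}<\infty)\,g^\rt(\parent w,x)\le g^w(x,x)+\tfrac12g(x).
\]
In all cases $g(x)\le2g^w(x,x)$, and \eqref{eq:gz} completes the proof.
\end{proof}

\section{Minimal cuts and effective conductances}\label{sec:cuts}

The inequality $\beta\le m$ has no pointwise converse, because resistances in series add up. The next lemma is a converse in distribution. It is essential that its constant does not depend on the number of terms.

\begin{lemma}\label{lem:cut}
Let $(\beta_i,m_i)_{i\ge1}$ be independent copies of $(\beta,m)$. For every $r>0$ there is $C$ such that, for all $k\ge1$ and $a_1,\dots,a_k>0$,
\[
\P\Big(\sum_{i=1}^ka_i\beta_i\le1\Big)\le C\,\E\Big[\Big(1+\sum_{i=1}^ka_im_i\Big)^{-r}\Big].
\]
\end{lemma}

\begin{proof}
In this proof only, give the root $k$ children with deterministic weights $a_1,\dots,a_k$, and attach to them independent copies of the environment. Then $\Cc=\sum a_i\beta_i$ and $s=\sum a_im_i$. The relations \eqref{eq:flow} remain valid, and $U$ is a.s.\ finite. For $j\ge3$ let
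\[
F_j:=\{x:c(w)>4^j\text{ for all }\rt<w\le x\},\qquad \Gamma_j:=c(\partial F_j).
\]
Let $E_j$ be the event that all of the following hold:
\begin{enumerate}
\item[(1)] $F_j$ is finite;
\item[(2)] $\sum_{y\in\partial F_j}c(y)\beta_y\le2$;
\item[(3)] either $j=3$, or some $y\in\partial F_j$ satisfies $c(y)\ge1$ and $R_y\ge2^j-1$.
\end{enumerate}

We claim that $\{\Cc\le1\}\subset\bigcup_{j\ge3}E_j$ almost surely. Suppose $\Cc\le1$, and let $j_0\ge3$ be minimal with $F_{j_0}\subset U$. It exists because $F_j=\{\rt\}$ for large $j$. By \eqref{eq:flow}, conditions (1) and (2) hold for all $j\ge j_0$. This settles the case $j_0=3$.

If $j_0\ge4$, there is $x\in F_{j_0-1}\setminus U$ with $\parent x\in U$. By \eqref{eq:flow}, $\sum_{\rt<w\le x}1/c(w)>1/2$. On the other hand,
\[
\sum_{j\ge j_0}2^j\,4^{1-j}=2^{3-j_0}\le1/2 .
\]
So for some $j\ge j_0$, more than $2^j$ vertices $w$ of the path to $x$ satisfy $4^{j-1}<c(w)\le4^j$. Let $y\ne\rt$ be the first vertex of this path with $c(y)\le4^j$. Then $y\in\partial F_j$, $c(y)\ge1$ and $|\parent x|-|y|\ge2^j-1$. Also $\parent x\in U_y$, because $\parent x\in U$. Thus (3) holds, and the claim follows.

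Fix $j$ and write $u=4^j$. For a finite rooted set $F$, the event $\{F_j=F\}$ and the conductances on $\partial F$ are determined by the weights $(\bA_x)_{x\in F}$. Conditionally on these weights, the environments $\omega_y$, $y\in\partial F$, are i.i.d.\ with the original law. On $\{F_j=F\}$ we have $c(y)\beta_y/u\le1$ for $y\in\partial F$, and $e^{-t}\le1-t/2$ on $[0,1]$. The exponential Markov inequality therefore bounds the conditional probability of (2) by
\[
e^{2/u}\exp\big(-\E[\beta]\,\Gamma_j/(2u)\big).
\]
At most $\Gamma_j$ vertices of $\partial F_j$ have $c(y)\ge1$. By \eqref{eq:R}, the conditional probability of (3) is at most $C(1+\Gamma_j)e^{-\sqrt u}$; for $j=3$ this holds after enlarging $C$. The conditional probability of $E_j$ is thus at most
\[
C\min\big\{e^{-\delta\Gamma_j/u},\,(1+\Gamma_j)e^{-\sqrt u}\big\}\le C u^{-1}(1+\Gamma_j)^{-r}.
\]
For the last inequality, use the first term when $\Gamma_j>u^2$ and the second otherwise. Finally, $\Gamma_j\ge s$ when $F_j$ is finite. Hence $\P(E_j)\le C4^{-j}\E[(1+s)^{-r}]$, and we sum over $j$.
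\end{proof}

To apply Lemma~\ref{lem:cut}, we need sets that can be explored without looking at the subtrees hanging from them. For $u\ge1$ define
\[
Q(u):=\{x\in V:c(w)>4^{|w|}u\text{ for all }\rt<w\le x\},
\]
and put
\[
\gamma:=\max(1,\Cc),\qquad J:=\frac{c(Q(\gamma))}\gamma .
\]
By \eqref{eq:flow},
\begin{equation}\label{eq:hQ}
h(x)\ge1-\frac{\Cc}{3u}\qquad\text{for }x\in Q(u).
\end{equation}

\begin{proposition}\label{prop:HJY}
For every $p\ge1$,
\[
\|H\|_p\le C\|Y\|_p,\qquad\|Y\|_p\le C\|J\|_p,\qquad\|J\|_p\le C\|H\|_p .
\]
\end{proposition}

\begin{proof}
\emph{First inequality.} Let $x\in K$, with path $\rt=x_0,\dots,x_n=x$. Each of $c(x_1),\dots,c(x_n)$ exceeds $s$. So every finite rooted $F$ with $c(\partial F)$ close enough to $s$ contains $x$, and $s([\rt,x])=s$. This has two consequences.

First, an effective conductance is at most the conductance of any separating set of edges, so $1/g(x)\le1+s\le2M$. Second, by $\beta\le m$ and \eqref{eq:sF},
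\[
M\sum_{j=2}^n\kappa(x_j)\le\sum_{j=2}^nc(x_{j-1})\kappa(x_j)\le\sum_{y\in\partial[\rt,x]}c(y)m_y=s\le M .
\]
Then \eqref{eq:q} gives $\Psi(x)\ge e^{-1}$, so $K\subset\Nc$. As $K$ is rooted, Lemma~\ref{lem:green} yields
\[
H\le2\sum_{x\in K}c(x)g(x)\le4\sum_{z\in\Nc}Y_z ,
\]
and we apply \eqref{eq:sum}.

\emph{Second inequality.} Assign each $x\in U$ to the last vertex $z$ of $[\rt,x]$ with $c(z)\le4^{|z|}\gamma$. The root satisfies this condition, so $z$ exists, and $z\in U$. The vertices assigned to $\rt$ lie in $Q(\gamma)$.

Suppose $z\ne\rt$. Then $1-\beta_z\ge h(z)\ge1/2$, so $\Cc_z\le1$ and $\gamma_z=1$. For $z<w\le x$ we have $c(w)/c(z)>4^{|w|-|z|}$, which means that $x\in Q_z(\gamma_z)$. The vertices assigned to $z$ thus have total conductance at most $c(z)J_z\le4^{|z|}\gamma J_z$. Therefore
\[
Y\le\frac{c(U)}\gamma\le\sum_{z\in\Nc}4^{|z|}J_z ,
\]
and we apply \eqref{eq:sum} again.

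\emph{Third inequality.} Let $u$ range over $\{1,2,4,8,\dots\}$. Choosing $u\le\gamma<2u$ shows that
\[
J^p\le\sum_u\Big(\frac{c(Q(u))}u\Big)^p\1_{\{\Cc\le2u\}} .
\]
If $\Cc\le2u$, then $h\ge1/3$ on $Q(u)$ by \eqref{eq:hQ}. Hence $Q(u)\subset\Nc$ is finite, and \eqref{eq:flow} gives $\sum_{y\in\partial Q(u)}c(y)\beta_y\le6u$.

For each finite rooted $F$, the event $\{Q(u)=F\}$ is determined by $(\bA_x)_{x\in F}$. Condition on these weights and apply Lemma~\ref{lem:cut} to the numbers $c(y)/(6u)$, $y\in\partial F$. Using \eqref{eq:sF} and the bound $(1+t/6)^{-r}\le C\sum_{i\ge0}4^{-ir}\1_{\{t\le4^i\}}$, we obtain
\begin{equation}\label{eq:Jsum}
\E[J^p]\le C\sum_{i\ge0}4^{-ir}\,\E\Big[\sum_u\Big(\frac{c(Q(u))}u\Big)^p\1_{G(i,u)}\Big],
\end{equation}
where $G(i,u)$ is the event that $Q(u)$ is finite and $s(Q(u))\le4^iu$.

On $G(i,u)$, assign each $x\in Q(u)$ to the last vertex $z$ of $[\rt,x]$ with $c(z)\le4^iu$. Since $z\in Q(u)$, we have $|z|\le i$. Also
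\[
c(z)s_z\le\sum_{y\in\partial Q(u),\ y>z}c(y)m_y\le4^iu .
\]
So $c(z)M_z\le4^iu<c(w)$ for all $z<w\le x$, that is, $x\in K_z$. As $c(K_z)=c(z)M_zH_z$, it follows that
\[
\sum_u\frac{c(Q(u))}u\1_{G(i,u)}\le\sum_{|z|\le i}H_z\sum_u\frac{c(z)M_z}u\1_{\{c(z)M_z\le4^iu\}}\le2\cdot4^i\sum_{|z|\le i}H_z .
\]
Since $p\ge1$, the expectation on the right side of \eqref{eq:Jsum} is at most $(2\cdot4^ib^{i+1})^p\,\E[H^p]$. It remains to choose $r$ with $4^r>(4b)^p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:moments}}\label{sec:times}

By Proposition~\ref{prop:HJY}, the theorem follows from the next two propositions. In both of them $p\ge1$.

\begin{proposition}
If $\E[Y^p]<\infty$, then $\hE[\tau_1^p]<\infty$.
\end{proposition}

\begin{proof}
For $x\ne\rt$ let $N(x)$ be the number of jumps from $\parent x$ to $x$ before time $D$, and set $N(\rt)=1$. At least half of the first $\tau_1$ steps lead to a child, and exactly one leads to level $\ell_1$. Hence
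\begin{equation}\label{eq:tauN}
\tau_1\1_{\{D=\infty\}}\le2\sum_{x\in V:\,|x|<\ell_1}N(x).
\end{equation}

Let $\Fc_z$ be the $\sigma$-field generated by the walk up to time $T_z$. Starting from $x\neq\rt$, the expected number of jumps from $x$ to $\parent x$ before $D$ is $c(x)g(x)$. So for $z\le x$, given $\omega$ and $\Fc_z$, on $\{T_z<\infty\}$, the variable $N(x)$ is stochastically dominated by a geometric variable with mean $1+c(x)g(x)$. Put
\[
\eps(x):=\frac{N(x)}{1+c(x)g(x)},\qquad\Theta(z):=\eps(z)+2\sum_{x\ge z}a(z,x)\eps(x).
\]
The conditional moments of order $2p$ of the $\eps(x)$ are bounded by a constant. By Minkowski's inequality,
\begin{equation}\label{eq:Theta}
\bE_\omega[\Theta(z)^{2p}\mid\Fc_z]\le C(1+Y_z)^{2p}\qquad\text{on }\{T_z<\infty\}.
\end{equation}
Let $z(n,i)$ be the $i$-th distinct vertex visited at level $n$, and let $O_{n,i}$ be the event that it exists. All the ancestors of a visited vertex are visited. Therefore \eqref{eq:tauN} and Lemma~\ref{lem:green} give
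\begin{equation}\label{eq:tauTheta}
\tau_1\1_{\{D=\infty\}}\le2\sum_{n\ge0}\sum_{i\ge1}\Theta(z(n,i))\,\1_{O_{n,i}\cap\{\ell_1>n\}} .
\end{equation}
Each time the walk finds a new vertex at level $n$, it stays forever in the subtree of that vertex with conditional probability $\E[\beta]$. Thus $\bP(O_{n,i})\le(1-\E[\beta])^{i-1}$.

For $|z|=n$, let $\Bc(z)\in\Fc_z$ be the event that $T_z<\infty$ and that, for every $1\le l\le n/2$, the walk visits level $l-1$ during $[T_l,T_z]$. On $\Bc(z)$ we have $\ell_1>n/2$. On $\{T_z<\infty\}\setminus\Bc(z)$, the event $\{\ell_1>n\}$ requires a visit to level $\floor{n/2}$ after $T_z$. By \eqref{eq:back},
\[
\bP_\omega(\ell_1>n\mid\Fc_z)\le\1_{\Bc(z)}+\Psi(z)\qquad\text{on }\{T_z<\infty\}.
\]
We combine this with \eqref{eq:Theta} by the conditional Cauchy--Schwarz inequality:
\[
\bE\big[\Theta(z(n,i))^p\1_{O_{n,i}\cap\{\ell_1>n\}}\big]\le C\sum_{|z|=n}\bE\Big[(1+Y_z)^p\,\1_{\{z(n,i)=z\}}\big(\1_{\Bc(z)}+\Psi(z)^{1/2}\big)\Big].
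\]
Neither $\Psi(z)$ nor the quenched law of the walk stopped at $T_z$ involves $\omega_z$. Hence $(1+Y_z)^p$ factors out of each expectation, and the right side is at most
\[
C\,\E[(1+Y)^p]\;\bE\Big[\1_{O_{n,i}}\big(\1_{\{\ell_1>n/2\}}+\Psi_n^{1/2}\big)\Big]\le C\,\E[(1+Y)^p]\,e^{-\delta(n+i)} .
\]
The last step uses Cauchy--Schwarz and Lemmas~\ref{lem:sum} and~\ref{lem:ell}. Minkowski's inequality in \eqref{eq:tauTheta} completes the proof.
\end{proof}

\begin{proposition}
If $\hE[\tau_1^p]<\infty$, then $\E[Y^p]<\infty$.
\end{proposition}

\begin{proof}
Let $L$ be the time of the last visit to $\rt$ before $D$. By the Markov property, the symmetry of $g^\rt$ and \eqref{eq:gz},
\[
\bE_\omega[L+1]=\sum_{x\in V}\pi(x)g^\rt(\rt,x)h(x)=\sum_{x\in V}\frac{\pi(x)h(x)^2}{1+\Cc}\ge\frac Y4 .
\]
By Jensen's inequality it suffices to show that $\bE[L^p]<\infty$. On $\{D=\infty\}$ we have $L<\tau_1$, so this event gives a finite contribution.

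On $\{D<\infty\}$ we have $L<D$, and we use a device from \cite[Section 3.2]{Aid}. Consider the trajectories that first jump to $\rt1$, take at least $t$ further steps to return to $\rt$, then jump to $\rt2$ and never return. They satisfy $D=\infty$ and $\tau_1\ge t$. By independence of the subtrees,
\[
\bP(D=\infty,\tau_1\ge t)\ge\E[\omega(\rt,\rt1)\omega(\rt,\rt2)]\;\bP(t\le D<\infty)\;\E[\beta].
\]
Hence $\bE[D^p\1_{\{D<\infty\}}]<\infty$.
\end{proof}

\section{The quenched limit}\label{sec:quenched}

Assume $\hE[\tau_1^2]<\infty$. We deduce statement (ii) of Theorem~\ref{thm:main} from \eqref{eq:annealed} by bounding the variance of quenched expectations. This method is due to Bolthausen and Sznitman \cite{BS}, and it was used on trees in \cite{PZ,Bow}. See \cite{Sca} for a recent result of this kind on $\mathbb Z^d$.

Let $\mu(z)$ be the $\bP_\omega$-probability that the walk eventually stays in the subtree of $z$. Decomposing at the last visit to $x$ shows that $\mu(xi)=\mu(x)A_{xi}\beta_{xi}/\Cc_x$. By \eqref{eq:q} we get $\mu(z)\le\Psi(z)$, and therefore
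\begin{equation}\label{eq:mu}
\E\Big[\sum_{|z|=j}\mu(z)^2\Big]\le\E[\Psi_j]\le Ce^{-\delta j}.
\end{equation}

Fix a Lipschitz function $f:C[0,1]\to[-1,1]$. By \eqref{eq:annealed}, $f_n:=\hE[f(B^n)]$ converges to the mean of $f(W)$. Put $k=\floor{n^{1/4}}$, and let $\varsigma$ be the hitting time of the first cut level that is at least $k$. Define $\widetilde B^n$ in the same way as $B^n$, but from the sequence $(|X_{\varsigma+j}|-|X_\varsigma|)_{j\ge0}$. Since $\varsigma\le\tau_k=O(k)$ a.s.,
\begin{equation}\label{eq:shift}
\|\widetilde B^n-B^n\|_\infty\le\frac{2\varsigma}{\sigma\sqrt n}\longrightarrow0\qquad\bP\text{-a.s.}
\end{equation}

For $|z|=j\ge k$, let $w(z)$ be the $\bP_\omega$-probability that $X_{T_j}=z$ and that, for each $k\le l<j$, the walk visits level $l-1$ during $[T_l,T_j]$. It depends only on the vectors $\bA_x$ with $|x|<j$, and $w(z)\beta_z\le\mu(z)$. The variable
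\[
\xi:=\bE_\omega\big[(f(B^n)-f_n)\1_{\{D=\infty\}}\big]
\]
is centered and bounded by $2$. Summing over the position $X_\varsigma$ gives
\[
\bE_\omega[f(\widetilde B^n)]-f_n=\sum_{j\ge k}\sum_{|z|=j}w(z)\xi_z .
\]
For fixed $j$, the $\omega_z$ with $|z|=j$ are i.i.d.\ and independent of the $w(z)$ at that level. By \eqref{eq:mu},
\[
\E\Big[\Big(\sum_{|z|=j}w(z)\xi_z\Big)^2\Big]\le4\,\E\Big[\sum_{|z|=j}w(z)^2\Big]\le\frac4{\E[\beta^2]}\,\E\Big[\sum_{|z|=j}\mu(z)^2\Big]\le Ce^{-\delta j}.
\]
Thus $\|\bE_\omega[f(\widetilde B^n)]-f_n\|_2\le Ce^{-\delta n^{1/4}}$, which is summable in $n$. Together with \eqref{eq:shift}, this shows that $\bE_\omega[f(B^n)]$ converges $\P$-a.s.\ to the mean of $f(W)$. Letting $f$ range over a countable convergence-determining family proves (ii). \qed

\section{Conditions at a single vertex}

\begin{proof}[Proof of Theorem~\ref{thm:site}]
Write $\Phi=\Phi^{\alpha,p}$.

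(a) By Proposition~\ref{prop:HJY} it suffices to show that $\E[J^p]<\infty$. Lemma~\ref{lem:beta} in the Appendix gives $\E[\beta^{-\alpha}]<\infty$. By \eqref{eq:hQ} we have $h\ge2/3$ on $Q(\gamma)$. So \eqref{eq:flow} implies
\begin{equation}\label{eq:leak}
c(y)\beta_y\le2\gamma\qquad\text{whenever }\parent y\in Q(\gamma).
\end{equation}
Fix a path $\rt=x_0,\dots,x_n=x$ with $n\ge1$, and let $\mathcal S_j$ be the set of the $b-1$ siblings of $x_j$. Define
\[
\chi_1:=\Phi\prod_{y\in\mathcal S_1}(2/\beta_y)^\alpha,\qquad
\chi_j:=A_{x_j}^{p-\alpha}\prod_{y\in\mathcal S_j}\1_{\{A_y\beta_y\le2\cdot4^{1-j}\}}\quad(j\ge2).
\]
Suppose that $x\in Q(\gamma)$. For $j\ge2$ we have $c(x_{j-1})>4^{j-1}\gamma$, so the indicators in $\chi_j$ equal one by \eqref{eq:leak}. For $y\in\mathcal S_1$, \eqref{eq:leak} gives $1\le(2/\beta_y)\min(1,\gamma/A_y)$. Since $A_{x_1}>\gamma$, taking $u=\gamma$ in the definition of $\Phi$ shows that $(A_{x_1}/\gamma)^{p-\alpha}\le\chi_1$. Finally, $c(x)/\gamma\le2/\beta_x$, again by \eqref{eq:leak}. Altogether,
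\begin{equation}\label{eq:chi}
\Big(\frac{c(x)}\gamma\Big)^p\1_{\{x\in Q(\gamma)\}}\le(2/\beta_x)^\alpha\prod_{j=1}^n\chi_j ,
\end{equation}
and the factors on the right are independent.

The variable $\chi_1$ is integrable. For $j\ge2$ we have
\[
\chi_j\le(1+\Phi_{x_{j-1}})\prod_{y\in\mathcal S_j}(2/\beta_y)^\alpha .
\]
This is trivial if $A_{x_j}\le1$, and otherwise it follows as above with $u=1$. The right side is integrable. Since $A_y\beta_y>0$, dominated convergence gives $\E[\chi_j]\le\eta_j$ for finite numbers $\eta_j\to0$ that do not depend on the path. By \eqref{eq:chi} and Minkowski's inequality,
\[
\|J\|_p\le1+C\sum_{n\ge1}b^n(\eta_2\cdots\eta_n)^{1/p}<\infty .
\]

(b) There is $\delta>0$ with $\P(S\le\eps)\ge\delta\eps^\alpha$ for all $\eps\in(0,1]$. Condition on $\bA_\rt$ and fix $u\ge1$. With probability at least $\delta^b\prod_i\min(1,u/A_i)^\alpha$, we have $S_{\rt i}\le u/A_i$ for every $i$ with $A_i>u$. On this event the set $F=\{\rt\}\cup\{\rt i:A_i>u\}$ satisfies $c(\partial F)\le bu$, so $M\le bu$. Definition~\ref{def:H} then gives
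\[
1+H\ge\frac{\max_iA_i}M\ge\frac S{b^2u}.
\]
Optimizing over $u$, we get $\E[(1+H)^p\mid\bA_\rt]\ge\delta^bb^{-2p}\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Keeping only the factor of the largest weight in the product gives $\Phi^{\alpha,2}\le b^\alpha S^{2-\alpha}$. So (a) follows from Theorems~\ref{thm:main} and~\ref{thm:site}.

In (b), we have $\P(S\le\eps)\asymp\eps^{ba'}$. If $a+ba'>2$, then \eqref{eq:twosided} holds for any $\alpha\in[0,2]$ with $2-a<\alpha<ba'$. Otherwise take $\alpha=ba'$. Then
\[
\Phi^{\alpha,2}\ge A_1^{2-\alpha}\1_{\{A_1\ge1\}}\prod_{i\ge2}\min(1,1/A_i)^\alpha .
\]
This has infinite mean because $2-\alpha\ge a$, and Theorem~\ref{thm:site}(b) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonlocal}]
Let $L_1=2^{16}$ and $L_k=L_{k-1}^{k^2}$ for $k\ge2$. For each $k\ge1$, a vertex has
\begin{itemize}
\item type $k^+$ with probability $L_k^{-1/4}$, its weights being $L_k,L_k^{-k},\dots,L_k^{-k}$ in uniformly random order;
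\item type $k^-$ with probability $L_k^{-k/4}$, all its weights being $L_k^{-k}$.
\end{itemize}
With the remaining probability, which exceeds $1/2$, all the weights equal one. Hence \eqref{eq:LP} holds.

With probability $L_k^{-k/2}$, following the largest weight from the root we meet $k$ vertices of type $k^+$ and then one of type $k^-$. The boundary of this path has at most $b(k+1)$ vertices, each with conductance at most one. For large $k$ this gives $M\le b(k+1)<L_k$, and so $H\ge L_k^k/(b(k+1))$. Thus $\E[H]=\infty$. By Theorem~\ref{thm:main}, the speed is zero and the FCLT fails.

For the exit times it is enough to consider $F=\{x\in V:|x|<n\}$. From any point of $F$, the walk can leave $F$ within $n$ steps by always moving to a parent, or by always moving to a child. The quenched moment of order $p\ge1$ of the exit time is therefore at most
\[
C_{n,p}\Big(1+\min\big\{\max_{x\in F}S_x,\ \max_{x\in F}S_x^{-1}\big\}\Big)^{np}.
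\]
Let $k$ be the largest index of a type present in $F$, if there is one. If type $k^-$ is present, we use $\max_FS_x\le bL_k$. If not, type $k^+$ is present, and $\max_FS_x^{-1}\le L_k^{1/k}$. So the annealed moment is at most
\[
C'_{n,p}\Big(1+\sum_{k\ge1}\big(L_k^{np-k/4}+L_k^{np/k-1/4}\big)\Big)<\infty .\qedhere
\]
\end{proof}

\section{Linearly Edge-Reinforced Random Walk}

\begin{proof}[Proof of Corollary~\ref{cor:LERRW}]
By Pemantle \cite{Pem}, LERRW is transient for $b\ge2$, and it is an annealed RWRE with independent vectors $\bA_x$. Away from the root these have the law of $(G_i/G_0)_{1\le i\le b}$, where the $G_i$ are independent Gamma variables, with shape $1$ for $i=0$ and shape $1/2$ otherwise.

First give the root this law too. Then $\E[S^{-3/4}]<\infty$, because $3/4<b/2$. In the definition of $\Phi^{3/4,2}$, keep the factor of the largest weight and one other factor. Bounding the latter by $\min(1,t)^{3/4}\le t^{3/8}$, we get
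\[
\Phi^{3/4,2}\le b^2\sum_{i\ne j}A_i^{5/4}A_j^{-3/8}=b^2\sum_{i\ne j}G_i^{5/4}G_j^{-3/8}G_0^{-7/8},
\]
where $i,j\in\{1,\dots,b\}$. The right side is integrable. By Theorems~\ref{thm:main} and~\ref{thm:site}, the FCLT holds in almost every environment.

The true transition vector at the root is Dirichlet with different parameters. So the true law of the environment is absolutely continuous with respect to the i.i.d.\ one. The quenched FCLT persists, and averaging it gives the FCLT for LERRW.
\end{proof}

\section{Appendix}

The first lemma is Lemma 2.2 of \cite{Aid} when $\alpha=1$; see \cite{CTU} for $\alpha>2$. We repeat A\"id\'ekon's argument.

\begin{lemma}\label{lem:beta}
If $\alpha\ge0$ and $\E[S^{-\alpha}]<\infty$, then $\E[\beta^{-\alpha}]<\infty$.
\end{lemma}

\begin{proof}
Assume $\alpha>0$. Let $x_0=\rt$, and let $x_j$ be the first child of $x_{j-1}$ with maximal weight. The variables $Z^{(j)}=A_{x_j}^{-1}\1_{\{\kappa(x_j)<\eps\}}$, $j\ge1$, are i.i.d. Since $A_{x_1}\ge S/b$, we can fix $\eps>0$ such that $\E[(Z^{(1)})^\alpha]<1$ and $\P(Z^{(1)}=0)>0$. From $1/\beta=1+1/\Cc$ we get
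\[
1/\beta_{x_{j-1}}\le1+1/\eps+Z^{(j)}/\beta_{x_j}.
\]
Iterating up to the first $j$ with $Z^{(j)}=0$ gives $1/\beta\le(1+1/\eps)\sum_{n\ge0}Z^{(1)}\cdots Z^{(n)}$. Conclude by Minkowski's inequality if $\alpha\ge1$, and by subadditivity of $t\mapsto t^\alpha$ if $\alpha<1$.
\end{proof}

\begin{lemma}\label{lem:renewal}
Let $\Sigma_k$ be the partial sums of i.i.d.\ positive integer-valued variables, and let $\nu_n=\max\{k:\Sigma_k\le n\}$. If $(\nu_n-k_n)/\sqrt n$ is tight for some numbers $k_n$ with $k_n/\sqrt n\to\infty$, then $\bE[\Sigma_1^2]<\infty$.
\end{lemma}

\begin{proof}
Given $\eps>0$, there is $L$ such that $k_n^\pm=\floor{k_n\pm L\sqrt n}$ satisfy, for large $n$,
\begin{equation}\label{eq:renewal}
\bP(k_n^-\le\nu_n<k_n^+)=\bP(\Sigma_{k_n^-}\le n<\Sigma_{k_n^+})\ge1-\eps .
\end{equation}
Take $\eps=1/4$. By independence of increments, each of the events $\{\nu_{2n}\ge2k_n^-\}$ and $\{\nu_{2n}<2k_n^+\}$ has probability at least $9/16$. So each of them meets $\{k_{2n}^-\le\nu_{2n}<k_{2n}^+\}$, which gives $k_{2n}=2k_n+O(\sqrt n)$.

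From now on let $n$ range over the powers of two. Summing these errors yields $k_n=\theta n+O(\sqrt n)$ for some $\theta$, and $\theta>0$ because $k_n/\sqrt n\to\infty$. By \eqref{eq:renewal} and the law of large numbers, $\bE[\Sigma_1]<\infty$. Hence $(\Sigma_{k_n^+}-\Sigma_{k_n^-})/\sqrt n$ is tight for each $L$. Using \eqref{eq:renewal} for arbitrary $\eps$, we see that $(\Sigma_{\floor{k_n}}-n)/\sqrt n$ is tight.

Let $\Delta$ be the difference of two independent copies of $\Sigma_1$, and let $\varphi\ge0$ be its characteristic function. By tightness there is $t>0$ with $\varphi(t/\sqrt n)^{\floor{k_n}}\ge1/2$ for all large $n$. So $n\,\bE[1-\cos(t\Delta/\sqrt n)]$ is bounded. Fatou's lemma gives $\bE[\Delta^2]<\infty$, and therefore $\bE[\Sigma_1^2]<\infty$.
\end{proof}

\end{document}
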